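\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbbm 1}
\newcommand{\dd}{{\rm d}}
\newcommand{\eee}{{\rm e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Gaussian polytopes with dependent vertices]{Gaussian polytopes with dependent vertices, multiple maxima, and the gaps in Alexandrov's inequality}
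\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an arbitrary centered Gaussian process with unit variance whose maximum has mean $w$ and variance $\sigma^2$. Let $r_d$ be the radius of the ball whose volume is the expected volume of the convex hull of $d$ independent copies of the process, viewed as one process in $\R^d$. Alexandrov's inequality gives $w=r_1\geq r_2\geq\ldots$. We prove that, for $d\leq\sqrt w$,
$$
\frac{1-\sigma^2}{d+1}-\frac{C}{\sqrt w}\;\leq\; w\,(r_d-r_{d+1})\;\leq\;\frac{1-\sigma^2}{2}+\frac{C}{\sqrt w},
$$
where $C$ is an absolute constant. Both bounds are asymptotically sharp: the lower one for the regular simplex, that is, for the classical Gaussian polytope, and the upper one for the cube. For polytopes inscribed in a sphere, the lower bound improves the one implied by the Alexandrov--Fenchel inequality by the factor $d$. More precisely, we express each gap through the mean correlation between $d$ points at which the maximum is attained simultaneously, and show that this correlation is, up to small errors, decreasing in $d$ and at least $\sigma^2$. As a consequence, the second-order expansion of Kabluchko and Zaporozhets for the expected volume of the Gaussian polytope, written in terms of $w$, extends to all stationary sequences whose correlations tend to zero.
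\end{abstract}

\maketitle

\section{Introduction}

\subsection{Gaussian polytopes with dependent vertices}
Let $T$ be a compact subset of the unit ball of $\R^n$, and let $Z,Z_1,Z_2,\ldots$ be independent standard normal vectors in $\R^n$. We put
$$
M=\max_{x\in T}\ip Zx,\qquad w=\E M,\qquad \sigma^2=\Var M,
$$
and consider the random convex sets
$$
\cP_d(T)=\conv\{(\ip{Z_1}x,\ldots,\ip{Z_d}x)\colon x\in T\}\subset\R^d .
$$
If $T$ is a finite subset of the unit sphere, then $\cP_d(T)$ is the convex hull of jointly Gaussian standard normal points whose correlations $\ip xy$ are arbitrary. For $T=\{e_1,\ldots,e_n\}$ the points are independent, and we get the Gaussian polytope.

Let $\kappa_d$ be the volume of the $d$-dimensional unit ball and $V_d$ the $d$-th intrinsic volume. By Tsirelson's formula~\cite{tsirelson},
\begin{equation}\label{eq:a_def}
a_d:=\frac{\E\Vol_d(\cP_d(T))}{\kappa_d}=\frac{d!}{(2\pi)^{d/2}}\,V_d(\conv T),\qquad a_0:=1 .
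\end{equation}
We shall study the radii $r_d:=a_d^{1/d}$. They satisfy $w=r_1\geq r_2\geq\ldots$, which is the dimension-free form of Alexandrov's inequality.

Kabluchko and Zaporozhets~\cite[Theorem~1.2]{KZ} found the second-order term of the expected volume of the Gaussian polytope. With $H_d=1+\frac12+\ldots+\frac1d$, their result can be written as
\begin{equation}\label{eq:KZ}
\E\Vol_d(\cP_d(\{e_1,\ldots,e_n\}))=\kappa_d\left(w^d-d(H_d-1)w^{d-2}+o(w^{d-2})\right),\quad n\to\infty .
\end{equation}
Equivalently, $w(r_d-r_{d+1})\to 1/(d+1)$ for every $d$. Their proof starts from an integral formula which is available because the points are independent. We shall determine the second-order term for every $T$, and show that the harmonic numbers in~\eqref{eq:KZ} are the extremal case of a general inequality.

The first gap is measured by the number
$$
\delta:=a_1^2-a_2\in[0,1].
$$
Indeed, $w(r_1-r_2)=\delta/2+O(w^{-2})$. If $T$ lies on the unit sphere, then $\delta=1-\sigma^2$; see~\eqref{eq:b} below. Throughout the paper, $C$ and the constants in $O(\cdot)$ are absolute, unless a dependence is indicated by a subscript. In particular, they do not depend on $n$ or $T$.

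\begin{theorem}\label{theo:main}
Let $T$ be a compact subset of the unit sphere with $w\geq100$. Then, for $1\leq d\leq\sqrt w$,
\begin{equation}\label{eq:main}
\frac{\delta}{d+1}-\frac C{\sqrt w}\;\leq\; w\,(r_d-r_{d+1})\;\leq\;\frac\delta2+\frac C{\sqrt w}.
\end{equation}
The upper bound holds for all compact subsets of the unit ball.
\end{theorem}

For fixed $d$, summation of the gaps gives the following.

\begin{corollary}\label{cor:volume}
If $T$ lies on the unit sphere and $w\geq\max\{100,d^2\}$, then
$$
d(H_d-1)(1-\sigma^2)-\frac{C_d}{\sqrt w}\;\leq\;\frac{\kappa_dw^d-\E\Vol_d(\cP_d(T))}{\kappa_dw^{d-2}}\;\leq\;\binom d2(1-\sigma^2)+\frac{C_d}{\sqrt w}.
$$
\end{corollary}

The lower bounds are the main point. The Alexandrov--Fenchel inequality yields~\eqref{eq:main} only with $\frac{\delta}{d(d+1)}$ in place of $\frac\delta{d+1}$. For example, it gives $a_3\leq a_1^3-2\delta a_1+\delta^2/a_1$, whereas for sets on the unit sphere we obtain
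$$
a_3\leq a_1^3-\tfrac52\,\delta a_1+C\sqrt{a_1}.
$$
In Section~\ref{sec:examples} we shall see that the lower bound in~\eqref{eq:main} is asymptotically attained by regular simplices, the upper bound by cubes, and every intermediate value by prisms. We shall also see that the lower bound fails if $T$ is only assumed to lie in the ball.

\subsection{Curvature measures and multiple maxima}
Theorem~\ref{theo:main} comes from a formula for the gaps. Let $K=\conv T$, and let $\Phi_j(K,\cdot)$ be Federer's $j$-th curvature measure, whose total mass is $V_j(K)$; see~\cite[Section~4.2]{schneider}. If $K$ is a polytope, this is the $j$-dimensional volume on the $j$-faces, weighted by their external angles. Define
$$
m_d:=\frac1{V_{d-1}(K)}\int|x|^2\,\Phi_{d-1}(K,\dd x).
$$

\begin{theorem}\label{theo:formula}
Let $T$ be a compact subset of the unit ball with $w\geq100$. Then $\delta=m_1-\sigma^2$ and, for $1\leq d\leq w/3$,
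\begin{equation}\label{eq:formula}
w\,(r_d-r_{d+1})=\frac{m_d-\sigma^2}2+O\Big(\frac dw\Big),\qquad m_{d+1}\leq m_d+\frac2w .
\end{equation}
\end{theorem}

Thus the sequence $r_d$ is convex, up to an error of order $d/w^2$. For $T$ on the unit sphere we have $m_1=1$, and we define $q_d$, $d\geq2$, by
\begin{equation}\label{eq:q_def}
m_d=\frac{2+(d-1)q_d}{d+1},\qquad\text{so that}\qquad
m_d-\sigma^2=\frac{2\delta+(d-1)(q_d-\sigma^2)}{d+1}.
\end{equation}
If $T$ is linearly independent, $q_d$ has the following meaning. Condition on the event that the maximum $M$ is attained at $d$ points of $T$ simultaneously, and weight each $d$-tuple by the squared volume of its convex hull. Then $q_d$ is the expected inner product, or \emph{overlap}, of two distinct points of the tuple; see Remark~\ref{rem:order} and~\eqref{eq:dirichlet}.

\begin{theorem}\label{theo:overlap}
Let $T$ be a compact subset of the unit sphere with $w\geq100$. Then, for $2\leq d\leq\sqrt w$,
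\begin{equation}\label{eq:overlap}
q_{d+1}\leq q_d+\frac2w\qquad\text{and}\qquad q_d\geq\sigma^2-\frac C{\sqrt w}.
\end{equation}
\end{theorem}

So tied maxima cannot be negatively correlated on average, whatever the covariance is. The monotonicity leads to a rigidity statement: if the second gap is minimal, then so are all the others.

\begin{corollary}\label{cor:rigid}
Under the assumptions of Theorem~\ref{theo:overlap},
$$
w\,(r_d-r_{d+1})-\frac\delta{d+1}\;\leq\;3\Big(w\,(r_2-r_3)-\frac\delta3\Big)+\frac C{\sqrt w}.
$$
\end{corollary}

It also shows that~\eqref{eq:KZ} needs very little independence.

\begin{corollary}\label{cor:universal}
Let $T_n$ be finite subsets of unit spheres which satisfy one of the following conditions.
\begin{itemize}
\item[(a)] $w\to\infty$, and $\ip xy\leq\eps_n$ for all distinct $x,y\in T_n$, where $\eps_n\to0$.
\item[(b)] $T_n$ has $n$ points; there is $\rho<1$ such that $\ip xy\leq\rho$ for all $n$ and all distinct $x,y\in T_n$; and, for every $\eps>0$,
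$$
\max_{x\in T_n}\#\{y\in T_n\colon\ip xy>\eps\}=n^{o(1)} .
$$
\end{itemize}
Then, for every fixed $d$,
$$
\E\Vol_d(\cP_d(T_n))=\kappa_d\left(w^d-d(H_d-1)w^{d-2}+o(w^{d-2})\right),\quad n\to\infty .
$$
\end{corollary}

Condition~(a) covers the two polytopes of~\cite[Theorem~1.2]{KZ}, which correspond to the simplex and the crosspolytope. Condition~(b) covers the first $n$ terms of any stationary Gaussian sequence whose correlations tend to zero, at an arbitrarily slow rate.

\subsection{Earlier work and an open problem}
The first-order behavior of convex hulls of Gaussian samples is known in great generality; see Davydov~\cite{davydov}. For independent points, finer results are due to Calka and Yukich~\cite{CY} and to~\cite{KZ}. For general convex bodies, Paouris, Pivovarov and Valettas~\cite{PPV} proved quantitative reversals of Alexandrov's inequality. They show that the normalized quermassintegrals are almost constant on a long initial range, and are related to the upper bound in~\eqref{eq:main}.

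Our starting point is the observation of~\cite[Section~4]{KZ} that $V_k$ of the regular simplex is an expected maximum on the event of a $k$-fold tie. We extend it to all simplices, with arbitrary weights on the faces (Proposition~\ref{prop:identity}). The resulting identity is a weighted Gaussian version of the classical integral formulas of Minkowski, and it contains the formula for $V_2$ that goes back to Chevet~\cite{chevet} and Tsirelson~\cite{tsirelson}. The way we use it is modeled on the theory of spin glasses. There, the Ghirlanda--Guerra identities~\cite{GG} relate $k$ replicas to $k+1$ replicas and imply Talagrand's positivity principle; see~\cite{panchenko}. Here the replicas are replaced by tied maxima, and no perturbation of the process is needed.

Mulgund~\cite{mulgund1,mulgund2} recently proved that, among simplices in a ball, the regular simplex has the largest $V_1$. Another proof is due to Jin, Li, Tan and Wang~\cite{JLTW}. It is natural to expect the same for every $V_d$ in every dimension. We have not been able to prove this exact statement. Our results compare $V_d$ with $V_1$ and $V_2$ for arbitrary sets, and they are informative when $w$ is large.

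\subsection{Organization of the paper}
In Section~\ref{sec:multiple} we shall introduce the law of a $k$-fold maximum and prove an identity which links the multiplicities $k$ and $k+1$. In Section~\ref{sec:height} we show that the height of the maximum depends little on its multiplicity. Section~\ref{sec:location} treats the location of the maximum and contains the proofs of the theorems and of Corollaries~\ref{cor:volume} and~\ref{cor:rigid}. Examples and the proof of Corollary~\ref{cor:universal} are given in Section~\ref{sec:examples}.

\section{Multiple maxima}\label{sec:multiple}

\subsection{Faces and external angles}
Until Section~\ref{subsec:general} we assume that $T=\{v_1,\ldots,v_n\}$ consists of linearly independent vectors in the unit ball of $\R^n$. Then $K$ is a simplex.

For a set $I\subset\{1,\ldots,n\}$ with $k\geq1$ elements, let $F_I=\conv\{v_i\colon i\in I\}$, and let $|F_I|$ be its $(k-1)$-dimensional volume. Let $L_I$ be the linear subspace parallel to $F_I$, and $p_I$ the point of the affine hull of $F_I$ that is closest to the origin. Then $p_I\perp L_I$ and $0<|p_I|\leq1$. We write
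$$
p_I=\sum_{i\in I}\lambda_i^Iv_i,\qquad\sum_{i\in I}\lambda^I_i=1 .
$$
The numbers $\lambda_i^I$ may be negative. The normal cone of $K$ at $F_I$ is
$$
N_I=\{z\in L_I^\perp\colon\ip z{v_j-p_I}\leq0\text{ for all }j\notin I\}.
$$
If $z\in N_I$, then the maximum of $\ip z\cdot$ over $T$ equals $\ip z{p_I}$ and is attained at all $v_i$ with $i\in I$.

Let $Z_I$ be a standard normal vector in $L_I^\perp$. Define a finite measure $\mu_k$ on the pairs $(I,t)$ with $\#I=k$ and $t\in\R$ by
\begin{equation}\label{eq:mu}
\mu_k[f]=\frac{(k-1)!}{(2\pi)^{(k-1)/2}}\sum_{\#I=k}|F_I|\;\E\big[f(I,\ip{Z_I}{p_I})\,\ind_{\{Z_I\in N_I\}}\big].
\end{equation}
For $k>n$ we put $\mu_k=0$. The probability $\P[Z_I\in N_I]$ is the external angle at $F_I$. Hence the formula for the intrinsic volumes of a polytope~\cite[Section~4.2]{schneider} and~\eqref{eq:a_def} give
\begin{equation}\label{eq:mass}
\mu_k[1]=a_{k-1}.
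\end{equation}
When $a_{k-1}>0$, we denote by $\P_k$, $\E_k$ and $\Var_k$ the probability, expectation and variance under $\mu_k/a_{k-1}$. Under $\P_1$, the variable $t$ has the law of $M$. Moreover,
\begin{equation}\label{eq:m_local}
m_k=\E_k[m(I)],\qquad\text{where}\qquad m(I):=\frac1{|F_I|}\int_{F_I}|x|^2\,\dd x .
\end{equation}

\begin{remark}\label{rem:order}
The following description explains the terminology; it is not used in the proofs. Let $I$ be the set of indices of the $k$ largest among the numbers $\ip Z{v_i}$, and let $A_k(\eps)$ be the event that these $k$ numbers lie within $\eps$ of each other. If $f$ is continuous and of polynomial growth in $t$, then
$$
\mu_k[f]=\lim_{\eps\downarrow0}\eps^{1-k}\,\E\Big[\frac{((k-1)!\,|F_I|)^2}k\,f(I,M)\,\ind_{A_k(\eps)}\Big].
$$
Indeed, for fixed $I$ the differences between the $k$ numbers depend only on the projection of $Z$ onto $L_I$. Their joint density at $0$ is $(2\pi)^{-(k-1)/2}/((k-1)!\,|F_I|)$, and the admissible differences fill a set of volume $k\eps^{k-1}$. The projection of $Z$ onto $L_I^\perp$ is independent of them, so dominated convergence applies. For orthonormal vectors the weight $((k-1)!\,|F_I|)^2/k$ equals $1$, and we are in the setting of~\cite[Section~4]{KZ}.
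\end{remark}

\subsection{Raising the multiplicity}
In integrals with respect to $\mu_{k+1}$ we denote the index set by $J$.

\begin{proposition}\label{prop:identity}
Let $1\leq k\leq n$, let $\theta$ be a real function on the $k$-element sets, and let $g\colon\R\to\R$ be locally Lipschitz, with $g$ and $g'$ of at most exponential growth. Then
\begin{equation}\label{eq:identity}
\mu_k\Big[\theta(I)\big(t\,g(t)-|p_I|^2g'(t)\big)\Big]
=\mu_{k+1}\Big[g(t)\sum_{j\in J}\lambda^J_j\,\theta(J\setminus\{j\})\Big].
\end{equation}
\end{proposition}

\begin{proof}
Fix $I$ with $k$ elements. For $j\notin I$ put $J=I\cup\{j\}$. Let $\nu_j$ be the unit vector in $L_J\cap L_I^\perp$ for which $h_j:=\ip{v_j-p_I}{\nu_j}>0$. Thus $h_j$ is the height of $F_J$ over $F_I$, and
\begin{equation}\label{eq:height}
h_j\,|F_I|=k\,|F_J|.
\end{equation}
The $j$-th barycentric coordinate on the affine hull of $F_J$ is $x\mapsto\ip{x-p_I}{\nu_j}/h_j$. Since $p_J\perp\nu_j$, we get
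\begin{equation}\label{eq:lambda}
-\ip{p_I}{\nu_j}=\lambda_j^J\,h_j .
\end{equation}

The cone $N_I$ is cut out of $L_I^\perp$ by the linearly independent inequalities $\ip z{\nu_j}\leq0$. Its facet with outer normal $\nu_j$ is $N_J$. On this facet $\ip z{p_I}=\ip z{p_J}$, because $p_J-p_I\in L_J$.

Let $\varphi_I$ be the standard normal density on $L_I^\perp$. Its restriction to $L_J^\perp$ is $\varphi_J/\sqrt{2\pi}$. With $t=\ip z{p_I}$, the vector field $z\mapsto-g(t)\varphi_I(z)p_I$ has divergence $(tg(t)-|p_I|^2g'(t))\varphi_I(z)$. The divergence theorem on $N_I$ and~\eqref{eq:lambda} yield
$$
\int_{N_I}\big(tg(t)-|p_I|^2g'(t)\big)\varphi_I(z)\,\dd z
=\frac1{\sqrt{2\pi}}\sum_{j\notin I}\lambda_j^J\,h_j\int_{N_J}g(\ip z{p_J})\,\varphi_J(z)\,\dd z .
$$
Multiply by $\theta(I)\,|F_I|\,(k-1)!\,(2\pi)^{-(k-1)/2}$, use~\eqref{eq:height}, and sum over $I$.
\end{proof}

Since $\sum_j\lambda_j^J=1$, the choices $\theta=1$ with $g(t)=1$ and $g(t)=t$ give
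\begin{equation}\label{eq:moments}
\mu_k[t]=a_k,\qquad\mu_k[t^2-|p_I|^2]=a_{k+1}.
\end{equation}

\section{The height of a multiple maximum}\label{sec:height}
From now on we assume that $w\geq50$. We shall use the Alexandrov--Fenchel inequality in the form given by Chevet~\cite{chevet} and McMullen~\cite{mcmullen}: $V_k^2\geq\frac{k+1}kV_{k-1}V_{k+1}$ for $k\geq1$, that is,
\begin{equation}\label{eq:AF}
a_k^2\geq a_{k-1}a_{k+1}.
\end{equation}
Put $x_k=a_k/a_{k-1}$ and $\pi_k=\E_k|p_I|^2$. If $a_{k-1},a_k>0$, then~\eqref{eq:mass} and~\eqref{eq:moments} show that $\E_kt=x_k$ and
\begin{equation}\label{eq:b}
b_k:=x_k(x_k-x_{k+1})=\pi_k-\Var_kt .
\end{equation}
For $k=1$ this reads $\delta=m_1-\sigma^2$. By~\eqref{eq:AF} we have $b_k\geq0$, and hence
\begin{equation}\label{eq:var_le}
0\leq b_k\leq1,\qquad\Var_kt\leq\pi_k\leq1 .
\end{equation}

\begin{lemma}\label{lem:x}
For $1\leq k\leq w/2+1$ we have $a_k>0$ and
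$$
w-1\leq w-\frac{2(k-1)}w\leq x_k\leq w .
$$
\end{lemma}

\begin{proof}
We have $x_1=w$. If the claim holds up to some $k\leq w/2$, then $x_k\geq w/2$. By~\eqref{eq:b} and~\eqref{eq:var_le}, $0\leq x_k-x_{k+1}\leq2/w$. In particular $x_{k+1}>0$, so that $a_{k+1}>0$.
\end{proof}

\begin{lemma}\label{lem:var}
For $1\leq k\leq w/2$ we have
$$
\E_k\,\eee^{|t-w|}\leq C\qquad\text{and}\qquad|\Var_kt-\sigma^2|\leq\frac{Ck}w .
$$
\end{lemma}

\begin{proof}
Let $\psi_k(s)=\E_k\,\eee^{s|t-w|}$. Apply~\eqref{eq:identity} with $\theta=1$ and $g(t)=\eee^{s|t-w|}$, where $0\leq s\leq2$. Since $|g'|\leq sg$ and $|p_I|\leq1$, we obtain
$$
x_k\,\psi_{k+1}(s)\leq\E_k\big[(w+|t-w|+s)\,\eee^{s|t-w|}\big]\leq w\,\eee^{s/w}\,\psi_k(s+1/w).
$$
By Lemma~\ref{lem:x}, $w/x_k\leq\eee^{2/w}$. Therefore $\psi_{k+1}(s)\leq\eee^{4/w}\psi_k(s+1/w)$, and iteration gives $\psi_k(1)\leq\eee^2\psi_1(2)$ for $k\leq w/2$. The maximum $M$ is a $1$-Lipschitz function of $Z$, so the Gaussian concentration inequality $\E\,\eee^{s(M-w)}\leq\eee^{s^2/2}$, $s\in\R$, gives $\psi_1(2)\leq2\eee^2$. This proves the first estimate.

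Next take $\theta=1$ and $g(t)=(t-w)^2$ in~\eqref{eq:identity}:
$$
x_k\big(\E_{k+1}[g]-\E_k[g]\big)=\E_k\big[(t-x_k)(t-w)^2-2|p_I|^2(t-w)\big].
$$
The right-hand side is $O(1)$, by the first estimate and because $|x_k-w|\leq1$. Since $\E_1[g]=\sigma^2$, it follows that $\E_k[g]=\sigma^2+O(k/w)$. Finally, $\Var_kt=\E_k[g]-(w-x_k)^2$, and $(w-x_k)^2\leq2k/w$ by Lemma~\ref{lem:x}.
\end{proof}

The height is thus concentrated on a scale much smaller than its mean. This allows us to remove the factor $t$ from~\eqref{eq:identity}.

\begin{lemma}\label{lem:consistency}
Let $1\leq k\leq w/2$, and let $\theta$ be a function on the $k$-element sets with $|\theta|\leq1$. Then
$$
\Big|\,\E_k[\theta(I)]-\E_{k+1}\Big[\sum_{j\in J}\lambda_j^J\,\theta(J\setminus\{j\})\Big]\Big|\leq\frac2w .
$$
\end{lemma}

\begin{proof}
By~\eqref{eq:identity} with $g=1$, the second expectation equals $\E_k[t\,\theta(I)]/x_k$. By~\eqref{eq:var_le},
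$$
\big|\E_k[(t-x_k)\,\theta(I)]\big|\leq(\Var_kt)^{1/2}\leq1 .
$$
It remains to recall that $x_k\geq w/2$.
\end{proof}

\section{The location of a multiple maximum}\label{sec:location}

\subsection{Two lemmas on simplices}
The coefficients $\lambda_j^J$ are neither nonnegative nor bounded. Lemma~\ref{lem:consistency} is nevertheless useful, because for two choices of $\theta$ the sum can be computed.

\begin{lemma}\label{lem:m}
If $\#J=k+1\geq2$, then
$$
\sum_{j\in J}\lambda_j^J\,m(J\setminus\{j\})=\frac{k+2}k\,m(J)-\frac2k\,|p_J|^2\;\geq\;m(J).
$$
\end{lemma}

\begin{proof}
Apply the divergence theorem on the $k$-dimensional simplex $F_J$ to the vector field $x\mapsto|x|^2(x-p_J)$. Its divergence is
$$
k|x|^2+2\ip x{x-p_J}=(k+2)|x|^2-2|p_J|^2 .
$$
On the facet opposite to $v_j$, the outer normal component of $x-p_J$ equals $\lambda_j^Jh_j$, where $h_j$ is the corresponding height. By~\eqref{eq:height}, the flux through this facet is $k\,|F_J|\,\lambda_j^J\,m(J\setminus\{j\})$. This proves the identity. The inequality holds because $|x|\geq|p_J|$ on $F_J$.
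\end{proof}

Suppose now that all $v_i$ are unit vectors. For $\#I=k\geq2$ let
$$
q(I)=\frac1{k(k-1)}\sum_{i,l\in I,\;i\neq l}\ip{v_i}{v_l}\in[-1,1].
$$
The barycentric coordinates of a uniform point in $F_I$ have second moments $\frac2{k(k+1)}$ and mixed moments $\frac1{k(k+1)}$. Consequently,
\begin{equation}\label{eq:dirichlet}
m(I)=\frac{2+(k-1)q(I)}{k+1}\qquad\text{and}\qquad q_k=\E_k[q(I)].
\end{equation}
Comparing $p_I$ with the centroid of $F_I$, we also get
\begin{equation}\label{eq:centroid}
|p_I|^2\leq\Big|\frac1k\sum_{i\in I}v_i\Big|^2=\frac{1+(k-1)q(I)}k .
\end{equation}

\begin{lemma}\label{lem:q}
If all $v_i$ are unit vectors and $\#J=k+1\geq3$, then
$$
\sum_{j\in J}\lambda_j^J\,q(J\setminus\{j\})\geq q(J).
$$
\end{lemma}

\begin{proof}
Let $s=\sum_{i\in J}v_i$. Removing the pairs that contain $j$, we have
$$
k(k-1)\,q(J\setminus\{j\})=k(k+1)\,q(J)-2\big(\ip{v_j}s-1\big).
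$$
Moreover, $\sum_j\lambda_j^J\ip{v_j}s=\ip{p_J}s=(k+1)|p_J|^2$, which is at most $1+kq(J)$ by~\eqref{eq:centroid}. Hence
$$
k(k-1)\sum_{j\in J}\lambda_j^J\,q(J\setminus\{j\})\geq k(k+1)\,q(J)-2k\,q(J)=k(k-1)\,q(J).\qedhere
$$
\end{proof}

\subsection{The gaps for a simplex}
\begin{proposition}\label{prop:formula}
If $T$ is linearly independent and $w\geq50$, then~\eqref{eq:formula} holds for $1\leq d\leq w/2$.
\end{proposition}

\begin{proof}
\textsc{Step 1.} By Lemmas~\ref{lem:consistency} and~\ref{lem:m}, for $k\leq w/2$,
$$
\Big|\,m_k-\frac{k+2}k\,m_{k+1}+\frac2k\,\pi_{k+1}\Big|\leq\frac2w,\qquad m_k\geq m_{k+1}-\frac2w .
$$
The second inequality is one of our claims. Multiplying the first by $k(k+1)/2$, we get
$$
(k+1)\pi_{k+1}=\frac{(k+1)(k+2)}2\,m_{k+1}-\frac{k(k+1)}2\,m_k+O\Big(\frac{k^2}w\Big).
$$
We have $\pi_1=m_1$, so summation gives
$$
\sum_{k=1}^dk\,\pi_k=\frac{d(d+1)}2\,m_d+O\Big(\frac{d^3}w\Big).
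$$
By~\eqref{eq:b} and Lemma~\ref{lem:var}, it follows that
\begin{equation}\label{eq:sum_b}
\frac1{d(d+1)}\sum_{k=1}^dk\,b_k=\frac{m_d-\sigma^2}2+O\Big(\frac dw\Big).
\end{equation}

\smallskip\noindent
\textsc{Step 2.} The radius $r_d$ is the geometric mean of $x_1,\ldots,x_d$. Therefore $w-1\leq r_d\leq w$ and
$$
\log\frac{r_d}{r_{d+1}}=\frac1{d(d+1)}\sum_{i=1}^d\log\frac{x_i}{x_{d+1}}=\frac1{d(d+1)}\sum_{k=1}^dk\log\frac{x_k}{x_{k+1}} .
$$
Now $x_{k+1}/x_k=1-b_k/x_k^2$. By~\eqref{eq:var_le} and Lemma~\ref{lem:x}, $\log(x_k/x_{k+1})=b_k/w^2+O(w^{-3})$. In particular $\log(r_d/r_{d+1})=O(w^{-2})$, and
\begin{equation}\label{eq:gap_b}
w\,(r_d-r_{d+1})=\frac1{d(d+1)}\sum_{k=1}^dk\,b_k+O\Big(\frac1w\Big).
\end{equation}
Combining this with~\eqref{eq:sum_b} completes the proof.
\end{proof}

The Alexandrov--Fenchel inequality says that $b_k\geq0$. Keeping only the term $b_1=\delta$ in~\eqref{eq:gap_b} gives the bound $\frac\delta{d(d+1)}$ mentioned in the introduction.

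\subsection{Positivity of the overlap}
\begin{proposition}\label{prop:overlap}
If $T$ is a linearly independent set of unit vectors and $w\geq50$, then~\eqref{eq:overlap} holds for $2\leq d\leq2\sqrt w$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:consistency} and~\ref{lem:q} and by~\eqref{eq:dirichlet}, we have $q_k\geq q_{k+1}-2/w$ for $2\leq k\leq w/2$. This is the first claim.

For the second, we pass to the much higher multiplicity $\ell=\lceil2\sqrt w\,\rceil\leq w/2$. By~\eqref{eq:centroid}, \eqref{eq:var_le} and Lemma~\ref{lem:var},
$$
q_\ell+\frac2\ell\;\geq\;\frac{1+(\ell-1)q_\ell}\ell\;\geq\;\pi_\ell\;\geq\;\Var_\ell t\;\geq\;\sigma^2-\frac{C\ell}w .
$$
Hence, for $2\leq d\leq\ell$,
$$
q_d\geq q_\ell-\frac{2\ell}w\geq\sigma^2-\frac2\ell-\frac{(C+2)\ell}w .
$$
Both error terms are $O(w^{-1/2})$.
\end{proof}

\subsection{Proofs of the main results}\label{subsec:general}

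\begin{proof}[Proof of Theorems~\ref{theo:formula} and~\ref{theo:overlap}]
Intrinsic volumes and curvature measures do not depend on the ambient space. They depend continuously, respectively weakly continuously, on the convex body in the Hausdorff metric~\cite[Section~4.2]{schneider}. The numbers $w$ and $\sigma^2$ are continuous as well.

If $T=\{v_1,\ldots,v_N\}\subset\R^n$ is finite, consider, for $0<\eta<1$, the vectors
\begin{equation}\label{eq:perturb}
\sqrt{1-\eta^2}\,v_i+\eta\,e_{n+i}\in\R^{n+N},\qquad1\leq i\leq N .
\end{equation}
They are linearly independent and lie in the unit ball. They lie on the unit sphere if the $v_i$ do. A compact set is a limit of its finite subsets, so every $T$ can be approximated, in two steps, by sets of the form~\eqref{eq:perturb}.

If $w\geq100$, then the approximating sets eventually satisfy the assumptions of Propositions~\ref{prop:formula} and~\ref{prop:overlap} for the values of $d$ in the theorems. By Lemma~\ref{lem:x}, the intrinsic volumes that appear in the denominators of $m_d$ and $m_{d+1}$ stay bounded away from $0$. Thus~\eqref{eq:formula}, \eqref{eq:overlap} and the relation $\delta=m_1-\sigma^2\in[0,1]$ pass to the limit.
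\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
For $d\leq\sqrt w$ the error in~\eqref{eq:formula} is $O(w^{-1/2})$, and
$$
m_d-\sigma^2\leq m_1-\sigma^2+\frac{2d}w=\delta+\frac{2d}w .
$$
This gives the upper bound, and for $d=1$ also the lower bound. If $T$ lies on the sphere and $d\geq2$, then~\eqref{eq:formula} and~\eqref{eq:q_def} give
\begin{equation}\label{eq:gap_q}
w\,(r_d-r_{d+1})=\frac\delta{d+1}+\frac{d-1}{2(d+1)}\,(q_d-\sigma^2)+O(w^{-1/2}).
\end{equation}
The lower bound now follows from Theorem~\ref{theo:overlap}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:volume} and~\ref{cor:rigid}]
Write $r_d=w-D/w$, where $D=\sum_{k=1}^{d-1}w(r_k-r_{k+1})$. By Theorem~\ref{theo:main},
$$
(H_d-1)\,\delta-\frac{Cd}{\sqrt w}\leq D\leq\frac{d-1}2\,\delta+\frac{Cd}{\sqrt w}.
$$
Since $a_d=r_d^d=w^d-dDw^{d-2}+O_d(w^{d-4})$, Corollary~\ref{cor:volume} follows.

By Theorem~\ref{theo:overlap}, we have $q_d\leq q_2+2d/w$ and $q_2-\sigma^2\geq-Cw^{-1/2}$. Hence the second term on the right-hand side of~\eqref{eq:gap_q} is at most $\frac12(q_2-\sigma^2)+O(w^{-1/2})$. For $d=2$ this term equals $\frac16(q_2-\sigma^2)$. This proves Corollary~\ref{cor:rigid}.
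\end{proof}

\section{Examples}\label{sec:examples}
In this section $d$ stays fixed.

\subsection{Example: Weakly dependent points}
\begin{proof}[Proof of Corollary~\ref{cor:universal}]
The perturbation~\eqref{eq:perturb} multiplies the inner products of distinct points by $1-\eta^2$, so it preserves (a) and (b) (we may take $\eps_n,\rho\geq0$). Choosing $\eta$ small enough for each $n$, we may assume that $T_n$ is linearly independent.

It suffices to show that $w\to\infty$ and $\limsup q_2\leq0$. Indeed, Theorem~\ref{theo:overlap} then gives $\sigma^2\to0$ and $q_k\to0$ for every fixed $k\geq2$. By~\eqref{eq:formula} and~\eqref{eq:gap_q}, $w(r_k-r_{k+1})\to1/(k+1)$ for every $k\geq1$, and the claim follows by summation. Under~(a) we have $q_2\leq\eps_n$, and the proof is complete.

Assume~(b) and fix $\eps\in(0,1)$. A greedy choice yields $n^{1-o(1)}$ points of $T_n$ whose pairwise inner products are at most $\eps$. By the Sudakov--Fernique inequality, $w\geq(1-o(1))\sqrt{2(1-\eps)\log n}$. Since $\eps$ is arbitrary,
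\begin{equation}\label{eq:w_lower}
w^2\geq(2-o(1))\log n .
\end{equation}
There are at most $n^{1+o(1)}$ pairs $I$ with $q(I)>\eps$. For each of them $|F_I|\leq2$, and $\ip{Z_I}{p_I}$ is a centered normal variable with variance $|p_I|^2=(1+q(I))/2\leq(1+\rho)/2$. We use~\eqref{eq:mu} on the event $\{t\geq w-\sqrt w\}$ and Lemma~\ref{lem:var} on its complement. Since $\mu_2[1]=w\geq1$, this gives
$$
\P_2[q(I)>\eps]\leq n^{1+o(1)}\exp\Big(-\frac{(w-\sqrt w)^2}{1+\rho}\Big)+C\eee^{-\sqrt w}.
$$
The right-hand side tends to $0$ by~\eqref{eq:w_lower}, because $\rho<1$. Thus $\limsup q_2\leq\eps$.
\end{proof}

A stationary sequence whose correlations $c(j)$ tend to $0$ satisfies~(b). Indeed, $c(j)=1$ for some $j\geq1$ would make $c$ periodic, so $\sup_{j\geq1}c(j)<1$.

\subsection{Example: Regular simplex and cube}
For $T=\{e_1,\ldots,e_n\}$, the preceding proof shows that $\delta\to1$ and $w(r_d-r_{d+1})\to1/(d+1)$. So the lower bound in~\eqref{eq:main} is asymptotically attained, for all $d$ at once.

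For $T=\{\pm n^{-1/2}\}^n$ we have $V_k(\conv T)=\binom nk(2/\sqrt n)^k$. Hence
$$
w=\sqrt{\frac{2n}\pi},\qquad a_k=w^k\prod_{j=0}^{k-1}\Big(1-\frac jn\Big),\qquad\delta=\frac2\pi .
$$
It follows that $r_k=w\,(1-\frac{k-1}{2n}+O_k(n^{-2}))$ and $w(r_d-r_{d+1})\to1/\pi=\delta/2$. So the upper bound is asymptotically attained as well.

\subsection{Example: Prisms}
Fix $\alpha\in(0,1)$, put $\beta=\sqrt{2(1-\alpha)/\pi}$, and let
$$
T=\{\sqrt\alpha\,e_i\pm\sqrt{1-\alpha}\,e_{n+1}\colon1\leq i\leq n\}.
$$
The convex hull of $T$ is the product of a regular simplex and a segment. We mark the quantities belonging to the simplex by a tilde. The product formula for intrinsic volumes gives $a_k=\tilde a_k+k\beta\,\tilde a_{k-1}$, and in particular $w=\tilde w+\beta$. By~\eqref{eq:KZ} and scaling,
$$
\tilde a_k=\tilde w^k-\alpha k(H_k-1)\tilde w^{k-2}+o(\tilde w^{k-2}).
$$
Therefore
$$
a_k=w^k-\Big(\alpha k(H_k-1)+\binom k2\beta^2\Big)w^{k-2}+o(w^{k-2}),
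$$
and we obtain
$$
\delta\to\alpha+\beta^2,\qquad w\,(r_d-r_{d+1})\to\frac\alpha{d+1}+\frac{\beta^2}2 .
$$
For $d\geq2$, the limit of $w(r_d-r_{d+1})/\delta$ runs through all values strictly between $\frac1{d+1}$ and $\frac12$ as $\alpha$ runs through $(0,1)$.

\subsection{Example: Unequal variances}
Finally, we show that the lower bound in~\eqref{eq:main} requires $T$ to lie on the sphere. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. For $s>0$ and large $N$, consider
$$
T=\{e_1,\ldots,e_n\}\cup\{l\,e_{n+1},\ldots,l\,e_{n+N}\},\qquad l=\frac s{\sqrt{2\log N}} .
$$
For orthogonal vectors $v_i$, let $f_i$ be the density of $\ip Z{v_i}$. Definition~\eqref{eq:mu} assigns to the edge $I=\{i,j\}$ the mass
$$
(|v_i|^2+|v_j|^2)\int_\R f_i(y)f_j(y)\prod_{h\neq i,j}\P[\ip Z{v_h}\leq y]\,\dd y,
$$
and $m(I)=(|v_i|^2+|v_j|^2)/3$.

First let $N\to\infty$. Then $l\to0$, and the maximum over the short vectors converges to $s$ in $L^2$. In the limit we get $m_1=1-\Phi^n(s)$ and
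$$
w\,m_2=\frac13\,n\,\varphi(s)\Phi^{n-1}(s)+\frac23\,n(n-1)\int_s^\infty\varphi^2(y)\Phi^{n-2}(y)\,\dd y .
$$
Next let $n,s\to\infty$ so that $n(1-\Phi(s))\to\Lambda\in(0,\infty)$. Then $w\sim s$ and $\sigma^2\to0$. Using $\varphi(y)\sim y(1-\Phi(y))$ and the substitution $z=n(1-\Phi(y))$, we find
$$
m_1\to1-\eee^{-\Lambda},\qquad m_2\to\frac13\,\Lambda\eee^{-\Lambda}+\frac23\int_0^\Lambda z\eee^{-z}\,\dd z .
$$
By Theorem~\ref{theo:formula}, in this iterated limit,
$$
\frac{w\,(r_2-r_3)}\delta\to\frac13-\frac\Lambda{6(\eee^\Lambda-1)} .
$$
This is smaller than the constant $\frac13$ in~\eqref{eq:main}. As $\Lambda\downarrow0$ it tends to $\frac16$, which is the value given by the Alexandrov--Fenchel inequality. So for $d=2$ that inequality is the best possible one for general convex bodies, and the improvement in Theorem~\ref{theo:main} is due to the constant variance.

\begin{thebibliography}{99}

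\bibitem{CY} P.~Calka and J.~E.~Yukich, Variance asymptotics and scaling limits for Gaussian polytopes, \emph{Probab. Theory Related Fields} 163 (2015), 259--301.

\bibitem{chevet} S.~Chevet, Processus gaussiens et volumes mixtes, \emph{Z. Wahrsch. Verw. Gebiete} 36 (1976), 47--65.

\bibitem{davydov} Yu.~Davydov, On convex hull of Gaussian samples, \emph{Lith. Math. J.} 51 (2011), 171--179.

\bibitem{GG} S.~Ghirlanda and F.~Guerra, General properties of overlap probability distributions in disordered spin systems. Towards Parisi ultrametricity, \emph{J. Phys. A} 31 (1998), 9149--9155.

\bibitem{JLTW} J.~Jin, J.~Li, H.~Tan and J.~Wang, A proof and some consequences of the spherical cap conjecture, arXiv:2612.06442.

\bibitem{KZ} Z.~Kabluchko and D.~Zaporozhets, Expected volumes of Gaussian polytopes, external angles, and multiple order statistics, arXiv:1706.08092.

\bibitem{mcmullen} P.~McMullen, Inequalities between intrinsic volumes, \emph{Monatsh. Math.} 111 (1991), 47--53.

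\bibitem{mulgund1} A.~Mulgund, Stochastic domination of Gaussian maxima: a resolution of the weak simplex conjecture, arXiv:2607.14087.

\bibitem{mulgund2} A.~Mulgund, Stochastic domination of Gaussian maxima by the regular simplex, arXiv:2609.28452.

\bibitem{panchenko} D.~Panchenko, \emph{The Sherrington--Kirkpatrick Model}, Springer, New York, 2013.

\bibitem{PPV} G.~Paouris, P.~Pivovarov and P.~Valettas, On a quantitative reversal of Alexandrov's inequality, \emph{Trans. Amer. Math. Soc.} 371 (2019), 3309--3324.

\bibitem{schneider} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{tsirelson} B.~S.~Tsirelson, A geometric approach to maximum likelihood estimation for an infinite-dimensional Gaussian location. II, \emph{Theory Probab. Appl.} 30 (1986), 820--828.

\end{thebibliography}

\end{document}
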